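\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Lines on cubic hypersurfaces over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every cubic form in at least $29$ variables over a number field vanishes on a rational projective line. For non-singular forms $23$ variables suffice, and the rational lines are then Zariski dense in the Fano variety. The previous bounds were $31$ over $\QQ$, even for non-singular forms, and $35$ over a general number field. The proof combines a transversality argument for isotropic subspaces of the Hessian with a criterion, of independent interest, for the instability of cubic forms with a large singular locus.
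\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

By a theorem of Birch \cite{Bi}, a form of odd degree over a number field $k$ vanishes on a rational linear space of any prescribed dimension, provided that the number $n$ of its variables is large enough. How large $n$ has to be is poorly understood even for cubic forms.

The best studied case is that of a single point. A cubic form has a non-trivial zero if $n \geq 16$ (Pleasants \cite{Pl}). This was lowered to $n\geq 14$ by Heath-Brown \cite{HB2} for $k = \QQ$ and by Bernert and Hochfilzer \cite{BH} for imaginary quadratic $k$. For \emph{non-singular} forms one has the optimal condition $n \geq 10$, due to Heath-Brown \cite{HB1} over $\QQ$ and to Browning and Vishe \cite{BV} in general.

\bigskip

The next case is that of a projective line, that is, a two-dimensional subspace of $k^n$. Wooley \cite{Wo} proved that $n \geq 37$ is sufficient. Over $\QQ$, Bernert and Hochfilzer \cite{BH} reached $n \geq 33$. Brandes, Dietmann and Leep \cite{BDL} then obtained
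\begin{equation}\label{known}
 n \geq 35 \quad \text{for arbitrary } k, \qquad\qquad n \geq 31 \quad \text{for } k = \QQ,
\end{equation}
which are the best bounds known to us. (They are stated in \cite{BDL} in terms of the dimension $n-2$ of the hypersurface.) Non-singularity has so far brought no further advantage. The theorem of Brandes and Dietmann \cite{BD} on non-singular forms over $\QQ$, which rests on the circle method for a quadric and a cubic \cite{BDH}, also requires $n \geq 31$.

In this paper we improve all of these bounds.

\begin{theorem}\label{main}
Let $k$ be a number field. Every cubic form over $k$ in $n \geq 29$ variables vanishes on a two-dimensional subspace of $k^n$.
\end{theorem}

For smooth hypersurfaces the gain is larger, and we find many lines.

\begin{theorem}\label{smooth}
Let $k$ be a number field, and let $X \subset \PP^{n-1}$ be a smooth cubic hypersurface over $k$ with $n \geq 23$. Then $X$ contains a line defined over $k$. Moreover, such lines are Zariski dense in the Fano variety of lines on $X$.
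\end{theorem}

Both existence statements are cases of the following result. We write $\Sing X$ for the locus in $\PP^{n-1}$ where the gradient of the cubic form vanishes, and we put $\dim\emptyset=-1$.

\begin{theorem}\label{general}
Let $X \subset \PP^{n-1}$ be a cubic hypersurface over a number field $k$, let $n \geq 23$, and let $\sigma = \dim \Sing X$. If
\begin{equation}\label{ranges}
 \sigma \leq n-13 \qquad \text{or} \qquad \sigma > \frac{2n}{3} - \frac{5}{2},
\end{equation}
then $X$ contains a line defined over $k$.
\end{theorem}

For $n \geq 29$ we have $n - 12 > 2n/3 - 5/2$, so the two ranges cover all values of $\sigma$, and Theorem \ref{main} follows. For $26 \leq n \leq 28$ they miss only the value $\sigma = n-12$. We do not determine the least admissible $n$, which is presumably much smaller than $23$. It is at least $11$ in Theorem \ref{main}, as one sees by regarding an anisotropic form in nine variables as a form in ten.

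\subsection{Selected applications}

If $k$ has no real place, two more variables allow us to prescribe a point on the line.

\begin{cor}\label{through}
Let $k$ be totally imaginary, and let $X \subset \PP^{n-1}$ be a smooth cubic hypersurface over $k$ with $n \geq 25$. There is a dense open subset $U \subseteq X$ such that every $k$-point of $U$ lies on a line in $X$ defined over $k$.
\end{cor}

Br\"udern, Dietmann, Liu and Wooley \cite{BDLW} observed that a rational line, together with the Green--Tao theorem, produces solutions in fixed multiples of primes. In this way Bernert and Hochfilzer \cite{BH} treated cubic forms in $33$ variables. Theorem \ref{smooth} gives the following.

\begin{cor}\label{primes}
Let $C$ be a non-singular cubic form over $\QQ$ in $n \geq 23$ variables. There are non-zero integers $a_1, \dots, a_n$ such that the equation $C(a_1p_1, \dots, a_np_n) = 0$ has infinitely many solutions in primes $p_1, \dots, p_n$ that are not all equal.
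\end{cor}

\subsection{The methods}

The lines on $X$ through a smooth rational point $x$ are parametrized by an intersection
\[ Y : \quad q(y) = C(y) = 0 \]
of a quadric and a cubic in $n-2$ variables. As in \cite{Wo}, it is enough to find a point of $Y$ over a quadratic extension $K$ of $k$. Indeed, two conjugate lines through $x$ span a rational plane, and the third line in which this plane meets $X$ is rational. As in \cite{BDL}, one can choose $K$ so that $q$ vanishes on an $m$-dimensional space over $K$ as soon as $n \geq 2m+3$. It remains to solve a cubic equation in $m$ variables, and the values $m = 16$ and $m = 14$ give \eqref{known}.

We would like to take $m=10$, which requires the restricted cubic form to be non-singular. For a given $x$ and a given isotropic space there is no reason for this, but both can be moved. For general $x$, the singular locus of $Y$ is controlled by that of $X$. Next, the orthogonal group of $q$ is transitive on the quadric and has a dense set of rational points, so Kleiman's theorem puts the isotropic space in general position. Smooth isotropic sections of such intersections appear already in \cite{BDH}, under a hypothesis on the signature of $q$ which the passage to $K$ makes unnecessary. This argument covers the range $\sigma \leq n-13$.

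\subsection{Cubic forms with many singular points}

For larger $\sigma$, the isotropic spaces can no longer avoid the singularities, and we turn the singularities to our advantage. The new geometric ingredient is the following dichotomy. Instability is meant in the sense of geometric invariant theory, see \eqref{unstable}.

\begin{theorem}\label{dichotomy}
Let $C$ be an irreducible cubic form in $n \geq 5$ variables over an algebraically closed field of characteristic zero, and let $X \subset \PP^{n-1}$ be its zero locus. If $\dim \Sing X > 2n/3 - 5/2$, then the Hessian determinant of $C$ vanishes identically on $X$, or $C$ is unstable.
\end{theorem}

The point of this formulation is that both alternatives descend to the ground field. In the first, the kernel of the Hessian at a rational point supplies a line. In the second, Kempf's theorem provides a destabilizing flag over $k$. Instability has been used to descend linear subspaces by Derksen \cite{De} and by Kazhdan and Polishchuk \cite{KP}. We prove Theorem \ref{dichotomy} by studying the secant variety of the singular locus through its contact and entry loci, tools familiar from Zak's work on Severi varieties \cite{Za}.

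\section{Preliminaries}

Throughout, $k$ is a number field, and geometric notions refer to an algebraic closure $\bar k$. We write a non-zero cubic form as $C(x) = T(x,x,x)$ with $T$ symmetric and trilinear, and we denote its zero locus by $X \subset \PP^{n-1}$. We use the same letter for a projective point and for a vector representing it. Thus $x \in \Sing X$ if and only if $T(x,x,\cdot) = 0$. We put
\[ H_x = T(x, \cdot, \cdot), \qquad x^{\perp} = \{ y : T(x,x,y) = 0\}. \]
Up to a constant factor, $H_x$ is the Hessian of $C$ at $x$. If $x$ is a smooth point of $X$, then $\PP(x^\perp)$ is the tangent hyperplane. Independent vectors $x, y$ span a line on $X$ if and only if
\begin{equation}\label{line}
 T(x,x,x) = T(x,x,y) = T(x,y,y) = T(y,y,y) = 0.
\end{equation}

\subsection{Arithmetic preliminaries}

The three parts of the next lemma are due to Pleasants \cite{Pl}, Browning and Vishe \cite{BV}, and Koll\'ar \cite{Ko}, respectively.

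\begin{lemma}\label{points}
Let $X' \subset \PP^{m-1}$ be a cubic hypersurface over a number field $K$.
\begin{enumerate}
\item If $m \geq 16$, then $X'(K) \neq \emptyset$.
\item If $m \geq 10$ and $X'$ is smooth, then $X'(K) \neq \emptyset$.
\item If $m \geq 4$, if $X'$ is geometrically integral and not a cone, and if $X'(K) \neq \emptyset$, then $X'$ is unirational over $K$.
\end{enumerate}
\end{lemma}

The following observation is essentially contained in \cite{BDL}. We include the short proof.

\begin{lemma}\label{split}
A non-degenerate quadratic form over $k$ in at least $21$ variables has a ten-dimensional totally isotropic subspace over some quadratic extension $K$ of $k$.
\end{lemma}

\begin{proof}
After diagonalizing and discarding variables, we may assume that there are exactly $21$. The Witt index over $k_v$ is then $10$ for all $v$ outside a finite non-empty set $S$ of non-complex places. By weak approximation there is $a \in k^\times$ which is a non-square in $k_v$ for all $v \in S$. Let $K = k(\sqrt a)$.

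The real places in $S$ become complex in $K$. At a finite place in $S$, the anisotropic part of the form has dimension $1$ or $3$. In the latter case it is similar to the pure norm form of the quaternion division algebra over $k_v$, and this algebra is split by every quadratic field extension of $k_v$. So the Witt index is $10$ over every completion of $K$. By the Hasse--Minkowski theorem and Witt cancellation, it is $10$ over $K$.
\end{proof}

\subsection{Geometric preliminaries}

We quote three results, all in characteristic zero. The first is Kleiman's transversality theorem \cite[Theorem 2]{Kl}.

\begin{lemma}\label{kleiman}
Let a connected algebraic group $G$ act transitively on a variety $Z$, and let $A, B \subseteq Z$ be locally closed and of pure dimension. For all $g$ in a dense open subset of $G$, the intersection $gA \cap B$ is empty or of pure dimension $\dim A + \dim B - \dim Z$, and it is smooth as a scheme if $A$ and $B$ are smooth.
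\end{lemma}

The second is the linearity of the general fibre of the Gau{\ss} map \cite[Theorem I.2.3]{Za}, which we state for affine cones. We write $\mathsf{T}_zS$ for the tangent space of $S$ at $z$, viewed as a linear subspace of $\bar k^n$.

\begin{lemma}\label{gauss}
Let $S \subseteq \bar k^n$ be an irreducible closed cone, and let $z \in S$ be a general point. The closure of the set of smooth points $v \in S$ with $\mathsf{T}_vS = \mathsf{T}_zS$ is a linear subspace.
\end{lemma}

We call $C$ \emph{unstable} if there are a basis $e_1, \dots, e_n$ of $\bar k^n$ and integers $w_1 \geq \dots \geq w_n$ such that
\begin{equation}\label{unstable}
 w_1 + \dots + w_n = 0, \qquad T(e_i,e_j,e_l) = 0 \quad \text{whenever} \quad w_i + w_j + w_l \geq 0.
\end{equation}
In other words, a one-parameter subgroup of $\mathrm{SL}_n$ drives $C$ to zero. The third result is the rationality theorem of Kempf \cite[Section 4]{Ke}.

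\begin{lemma}\label{kempf}
If $C$ is defined over $k$ and unstable, then \eqref{unstable} holds for some basis of $k^n$ and some integers $w_1 \geq \dots \geq w_n$.
\end{lemma}

\section{The core argument}\label{core}

In this section we deduce Theorem \ref{general} from Theorem \ref{dichotomy} and two propositions. Their proofs occupy Sections \ref{secgeneral}--\ref{secsecant}.

\subsection{A quadric and a cubic}

Let $x$ be a smooth point of $X$, and choose a complement $W$ of $x$ in $x^\perp$, so that $\dim W = n-2$. If $x$ is defined over $k$, we choose $W$ over $k$ as well. Put $q(y) = T(x,y,y)$ and
\[ Y_x = \{ y \in \PP(W) : q(y) = C(y) = 0 \}. \]
By \eqref{line}, the points of $Y_x$ correspond to the lines on $X$ through $x$. For any intersection $Y$ of a quadric and a cubic, we let $\Sing Y$ be the set of points of $Y$ at which the differentials of the two forms are linearly dependent.

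\begin{prop}\label{generalpoint}
Suppose that $C$ is geometrically irreducible. There is a dense open subset $U \subseteq X$, consisting of smooth points, with the following properties.
\begin{enumerate}
\item If $\det H_x$ vanishes identically on $X$, then for every $x \in U$ and every non-zero $y \in \ker H_x$ the vectors $x$ and $y$ span a line on $X$.
\item Otherwise, for every $x \in U$ the form $q$ is non-degenerate on $W$, and
\[ \dim \Sing Y_x \leq \max(\sigma - 1, -1). \]
\end{enumerate}
If $X$ is smooth, then we are in the second case.
\end{prop}

\begin{prop}\label{quadratic}
Let $q$ be a non-degenerate quadratic form and $C$ a cubic form on a $k$-vector space $W$ of dimension $N \geq 21$. Let $Y \subset \PP(W)$ be their common zero locus, and suppose that $\dim \Sing Y \leq N - 12$. Let $K/k$ be an extension of degree at most two over which $q$ has a ten-dimensional totally isotropic subspace.
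\begin{enumerate}
\item We have $Y(K) \neq \emptyset$.
\item If $\Sing Y = \emptyset$ and $[K:k] = 2$, then the conjugate pairs $(y, \bar y)$ with $y \in Y(K)$ are Zariski dense in $Y \times Y$.
\end{enumerate}
\end{prop}

\subsection{Degenerate cases}\label{degenerate}

Let $X$ be as in Theorem \ref{general}. If $C$ is geometrically reducible, then it has a linear factor. This factor has at most three conjugates up to scalars, and their common kernel is a $k$-subspace of dimension at least $n-3$ on which $C$ vanishes.

If $X$ is a cone, then its vertex $\{y : T(y,\cdot,\cdot) = 0\}$ is defined over $k$. A non-zero rational vector in the vertex, together with a rational zero of $C$ in a complementary hyperplane, spans a rational line on $X$. Such a zero exists by Lemma \ref{points}(1).

Hence we may assume that $C$ is geometrically irreducible and that $X$ is not a cone. By Lemma \ref{points}(1) and (3), the set $X(k)$ is Zariski dense, and we fix a $k$-point $x \in U$. In case (1) of Proposition \ref{generalpoint}, the space $\ker H_x$ is non-zero and defined over $k$, and we are done. So we may assume that $\det H_x$ does not vanish identically on $X$.

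\subsection{Few singular points}

Suppose that $\sigma \leq n-13$. With $N = n-2 \geq 21$, Proposition \ref{generalpoint}(2) shows that $q$ is non-degenerate and that $\dim \Sing Y_x \leq N-12$. By Lemma \ref{split} and Proposition \ref{quadratic}(1), there is a point $y \in Y_x(K)$ over a quadratic extension $K/k$.

If $y$ is defined over $k$, we have found our line. Otherwise $x, y, \bar y$ span a plane $\Pi$ defined over $k$. For any $y, y' \in Y_x$, expanding and using \eqref{line} gives
\begin{equation}\label{residual}
 C(ax + by + cy') = 3bc\,\bigl(2a\,T(x,y,y') + b\,T(y,y,y') + c\,T(y,y',y')\bigr).
\end{equation}
Take $y' = \bar y$. Conjugation acts on the coordinates by $(a,b,c) \mapsto (\bar a, \bar c, \bar b)$, so it preserves the zero locus of the last factor in \eqref{residual}. This zero locus is a line or all of $\Pi$. In either case $X$ contains a line defined over $k$.

\subsection{Many singular points}

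Suppose that $\sigma > 2n/3 - 5/2$. By Theorem \ref{dichotomy} and the reductions in Section \ref{degenerate}, the form $C$ is unstable. Let $e_1, \dots, e_n \in k^n$ and $w_1 \geq \dots \geq w_n$ be as in Lemma \ref{kempf}. If $w_2 \geq 0$, then $C$ vanishes on the span of $e_1$ and $e_2$. If $w_2 < 0$, then for all $1 \leq i, j \leq n-1$ we have
\[ w_1 + w_i + w_j \geq w_1 + w_{n-1} + w_n = -(w_2 + \dots + w_{n-2}) > 0, \]
and so $T(e_1, e_i, e_j) = 0$. By Lemma \ref{points}(1), the form $C$ has a non-trivial rational zero $z$ in the span of $e_2, \dots, e_{n-1}$. Then $e_1$ and $z$ satisfy \eqref{line}. This completes the proof of Theorem \ref{general}. \qed

\section{Lines through a general point}\label{secgeneral}

In this section we prove Proposition \ref{generalpoint}. We assume that $C$ is geometrically irreducible, and we write $\widehat X$ for the smooth locus of the affine cone over $X$, which has dimension $n-1$. The next lemma is a form of the well-known fact that lines through a general point are free.

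\begin{lemma}\label{free}
For all $x$ in a dense open subset of $X$ the following holds. If $x$ and $y$ span a line on $X$ which does not meet $\Sing X$, then the linear forms
\[ A = T(x,x,\cdot), \qquad B = T(x,y,\cdot), \qquad D = T(y,y,\cdot) \]
are linearly independent.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the set of pairs of vectors $(x,y)$ that span a line in $X \setminus \Sing X$. It is open in the zero locus of the four equations \eqref{line}. Their differentials in the direction $(\xi, \eta)$ are
\begin{equation}\label{differentials}
 3A(\xi), \qquad 2B(\xi) + A(\eta), \qquad D(\xi) + 2B(\eta), \qquad 3D(\eta).
\end{equation}
We claim that these are independent at every point of $\mathcal L$. Let
\[ R = \{(r_0,r_1,r_2) : r_0A + 2r_1B + r_2D = 0\}. \]
Since $sx+ty$ is a smooth point of $X$ for all $(s,t) \neq (0,0)$, the space $R$ contains no non-zero vector $(s^2, st, t^2)$. Every line in $\PP^2$ meets a conic, so $\dim R \leq 1$.

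Consider a relation among the forms \eqref{differentials} with coefficients $c_0/3$, $c_1$, $c_2$, $c_3/3$. Then $(c_0,c_1,c_2)$ and $(c_1,c_2,c_3)$ lie in $R$, and are therefore linearly dependent. This means that $(c_0, c_1, c_2, c_3) = (s^3, s^2t, st^2, t^3)$ for some $s, t$. Hence $R$ contains $s(s^2,st,t^2)$ and $t(s^2,st,t^2)$, which forces $s=t=0$ and proves the claim.

Thus $\mathcal{L}$ is empty or smooth of pure dimension $2n-4$. By generic smoothness, the first projection $\mathcal{L} \to \widehat X$ is a submersion above a dense open subset of $\widehat X$. There the kernel of its differential has dimension $n-3$. By \eqref{differentials}, this kernel is $\{\eta : A(\eta) = B(\eta) = D(\eta) = 0\}$, and the lemma follows.
\end{proof}

\emph{Case I: $\det H_x$ vanishes identically on $X$.} Let $U$ be the set of smooth points at which the rank of $H_x$ takes its largest value on $X$. On the cone over $U$, the spaces $\ker H_x$ form a vector bundle. A non-zero $y \in \ker H_x$ therefore extends to a local section $v \mapsto y(v)$ with $T(v, y(v), \cdot) = 0$. Differentiating at $v=x$ in a tangent direction $\xi \in x^\perp$, we obtain
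\[ T(\xi, y, \cdot) + T(x, \partial_\xi y, \cdot) = 0. \]
Evaluate this linear form at $y$. The second term vanishes because $y \in \ker H_x$, so $T(\xi, y, y) = 0$ for all $\xi \in x^\perp$. Now $T(x,x,y) = T(x,y,y) = 0$, so we may take $\xi = y$ and obtain $C(y) = 0$. Finally, $x$ and $y$ are independent since $T(x,x,\cdot) \neq 0$. This proves part (1).

For these lines the form $B$ in Lemma \ref{free} is zero. Hence Case I cannot occur when $X$ is smooth.

\bigskip

\emph{Case II: $\det H_x$ does not vanish identically on $X$.} If $\det H_x \neq 0$, then $x$ is an isotropic vector of the non-degenerate form $H_x$, and $x^\perp$ is its orthogonal complement. The induced form on $x^\perp/\bar k x \cong W$ is therefore non-degenerate, and it equals $q$.

No non-zero vector $y$ lies in $x^\perp$ for all $x \in X$. Indeed, the quadratic form $x \mapsto T(x,x,y)$ would then vanish on $X$, hence identically, and $y$ would lie in $\ker H_x$ for all $x$. So for general $x$ the hyperplane $\PP(x^\perp)$ contains no irreducible component of $\Sing X$.

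Let $U$ be a dense open set of smooth points on which this property, the inequality $\det H_x \neq 0$, and the conclusion of Lemma \ref{free} all hold. Let $x \in U$ and $y \in Y_x$. The differentials of $q$ and $C|_W$ at $y$ are $2B|_W$ and $3D|_W$. As $B(x) = D(x) = 0$ and $\ker A = \bar kx \oplus W$, they are independent whenever $A, B, D$ are. Consequently $y \in \Sing Y_x$ only if the line through $x$ and $y$ meets $\Sing X$. Thus $\Sing Y_x$ is contained in the projection from $x$ of $\Sing X \cap \PP(x^\perp)$. This set has dimension at most $\max(\sigma-1,-1)$, which proves part (2). \qed

\section{Isotropic subspaces in general position}

In this section we prove Proposition \ref{quadratic}. Let $Z \subset \PP(W)$ be the smooth quadric $q=0$, of dimension $N-2$. By hypothesis it contains a linear space $\Lambda \cong \PP^9$ defined over $K$. The connected group $G = \SO(q)$ acts transitively on $Z$. The Cayley transform shows that $G$ is a rational variety over $k$, so $G(K)$ is Zariski dense.

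The scheme $Y \setminus \Sing Y$ is smooth of pure dimension $N-3$, while
\[ \dim \Lambda + \dim \Sing Y - \dim Z \leq 9 + (N-12) - (N-2) < 0. \]
We apply Lemma \ref{kleiman} to $Y \setminus \Sing Y$ and to each component of $\Sing Y$. For all $g$ in a dense open set $G_0 \subseteq G$, the space $g\Lambda$ misses $\Sing Y$, and the scheme
\[ Y_g = g\Lambda \cap Y \]
is smooth of dimension $8$. Since $q$ vanishes on $g\Lambda$, this scheme is cut out in $g\Lambda$ by $C$ alone. So $Y_g$ is a smooth cubic hypersurface in $\PP^9$. For $g \in G_0(K)$ it is defined over $K$, and it has a $K$-point by Lemma \ref{points}(2). This proves part (1).

\bigskip

For part (2) we use the following remark. If a variety $A$ is unirational over $K$, with conjugate variety $\bar A$, then the pairs $(a, \bar a)$ with $a \in A(K)$ are Zariski dense in $A \times \bar A$. It is enough to check this for $A = \mathbb{A}^m$, where a linear change of coordinates identifies the set of these pairs with $k^{2m}$.

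Now $Y$ is a smooth complete intersection of positive dimension, hence irreducible. Let $E \subsetneq Y \times Y$ be closed, so that $\dim E \leq 2N-7$. Apply Lemma \ref{kleiman} to the action of $G \times G$ on $Z \times Z$. For all $(g,g')$ in a dense open subset $\Omega$ of $G_0 \times G$ we get
\[ \dim \bigl( (g\Lambda \times g'\bar\Lambda) \cap E \bigr) \leq 18 + (2N-7) - 2(N-2) = 15. \]
By the remark, there is $g \in G(K)$ with $(g, \bar g) \in \Omega$. The variety $Y_g \times \overline{Y_g}$ lies in $g\Lambda \times \bar g\bar\Lambda$ and has dimension $16$, so it is not contained in $E$. By Lemma \ref{points}(2) and (3), the cubic $Y_g$ is unirational over $K$. A second application of the remark gives $y \in Y_g(K)$ with $(y, \bar y) \notin E$. \qed

\section{Proof of Theorem \ref{dichotomy}}\label{secsecant}

\subsection{A criterion for instability}

Let $V$ be the $n$-dimensional space on which $C$ is defined. For a subspace $L \subseteq V$, let $f(L)$ be the dimension of the span of the linear forms $T(v,v,\cdot)$ with $v \in L$. Equivalently, $f(L)$ is the dimension of the space of quadratic forms $v \mapsto T(v,v,u)$ on $L$, where $u$ runs through $V$.

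\begin{lemma}\label{criterion}
If $C$ vanishes on a subspace $L$ with $\dim L - f(L) > n/3$, then $C$ is unstable.
\end{lemma}

\begin{proof}
Write $l = \dim L$ and $f = f(L)$. The space $L' = \{u : T(L,L,u) = 0\}$ has codimension $f$, and it contains $L$ because $C$ vanishes on $L$. Choose a basis adapted to the flag $L \subseteq L' \subseteq V$. Give weight $2$ to the basis vectors in $L$, weight $-1$ to the other basis vectors in $L'$, and weight $-4$ to the rest.

The only triples of weights with positive sum are $(2,2,2)$ and $(2,2,-1)$, up to order, and $T$ vanishes on the corresponding vectors. The sum of all weights is
\[ 2l - (n-f-l) - 4f = 3(l-f) - n > 0. \]
We subtract the mean from each weight and multiply by $n$. The resulting integers satisfy \eqref{unstable}.
\end{proof}

\subsection{The secant variety}

Let $\Sigma \subset V$ be an irreducible component of largest dimension of the cone $\{y : T(y,y,\cdot) = 0\}$, with its reduced structure. Its dimension $d = \dim\Sing X+1$ satisfies
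\begin{equation}\label{hyp}
 2d - n + 3 > n/3.
\end{equation}
Let $S$ be the closure of $\Sigma + \Sigma$. It is an irreducible cone containing $\Sigma$. Every term in the expansion of $C(y+y')$ contains $y$ twice or $y'$ twice, so $C$ vanishes on $S$. Put
\begin{equation}\label{defdelta}
 e = n - \dim S \geq 1, \qquad \delta = 2d - \dim S = 2d - n + e.
\end{equation}

Suppose that $e = 1$. Then $S$ is the whole cone over $X$. For $y, y' \in \Sigma$ we have
\[ T(y+y', y-y', \cdot) = T(y,y,\cdot) - T(y',y',\cdot) = 0, \]
so $\det H_{y+y'} = 0$ whenever $y \neq y'$. Hence the Hessian determinant vanishes on $X$.

Suppose next that $S = \Sigma$. Then $\Sigma$ is a linear subspace with $f(\Sigma) = 0$. Since $n \geq 5$, the inequality \eqref{hyp} gives $d > n/3$, and $C$ is unstable by Lemma \ref{criterion}.

From now on we assume that $e \geq 2$ and $S \neq \Sigma$.

\subsection{Contact and entry loci}

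Let $z$ be a general point of $S$. In particular, $z$ is a smooth point of $S$ and $z \notin \Sigma$. Let $L \subseteq S$ be the linear subspace provided by Lemma \ref{gauss}; it contains $z$. For $v$ in a dense subset of $L$ we have $\mathsf{T}_vS = \mathsf{T}_zS$. As $C$ vanishes on $S$, the linear form $T(v,v,\cdot)$ then annihilates $\mathsf{T}_zS$. The same follows for all $v \in L$, and so
\begin{equation}\label{fbound}
 f(L) \leq e.
\end{equation}

Next consider the set
\[ \Phi = \{ y \in \Sigma : z - y \in \Sigma \}, \]
which we identify with the fibre over $z$ of the addition map $\Sigma \times \Sigma \to S$. Since $z$ is general, $\Phi$ is non-empty of pure dimension $\delta$. Let $\Gamma \subseteq \Sigma$ be the closure of the cone over $\Phi$.

\begin{lemma}\label{entry}
The cone $\Gamma$ has pure dimension $\delta+1$, is contained in $L$, and is not a linear subspace.
\end{lemma}

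\begin{proof}
We have $0 \notin \Phi$ because $z \notin \Sigma$. As $\Phi$ is closed, each line through the origin meets it in a finite set. Hence $\Gamma$ has pure dimension $\delta+1$.

If $y \in \Phi$, then also $z-y \in \Phi$. So the linear span of $\Gamma$ contains $z$, whereas $\Gamma$ does not. Thus $\Gamma$ is not linear.

Call a pair $(y,y') \in \Sigma \times \Sigma$ regular if both points are smooth on $\Sigma$ and $\mathsf{T}_y\Sigma + \mathsf{T}_{y'}\Sigma$ has dimension $\dim S$. By generic smoothness, the regular pairs contain a dense open set. The complement of this set has dimension less than $2d$, so its fibre over the general point $z$ is empty or has dimension less than $\delta$. Therefore $(y, z-y)$ is regular for all $y$ in a dense subset of $\Phi$.

Take such a $y$ and put $y' = z-y$. Then $\mathsf{T}_y\Sigma + \mathsf{T}_{y'}\Sigma = \mathsf{T}_zS$. For general scalars $a, b$ the point $ay+by'$ is smooth on $S$, since this holds for $a=b=1$. Its tangent space contains
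\[ \mathsf{T}_{ay}\Sigma + \mathsf{T}_{by'}\Sigma = \mathsf{T}_y\Sigma + \mathsf{T}_{y'}\Sigma = \mathsf{T}_zS, \]
and hence equals $\mathsf{T}_zS$. So $ay+by' \in L$ for general $a,b$, and in particular $y \in L$. It follows that $\Gamma \subseteq L$.
\end{proof}

\subsection{Conclusion}

Lemma \ref{entry} shows that $\dim L \geq \delta+2$. If $\dim L \geq \delta+3$, then \eqref{defdelta} and \eqref{fbound} give
\[ \dim L - f(L) \geq \delta + 3 - e = 2d-n+3. \]
If $\dim L = \delta+2$, then $\Gamma$ is a hypersurface in $L$ of degree at least two. The quadratic forms $v \mapsto T(v,v,u)$ all vanish on $\Gamma$, because $\Gamma \subseteq \Sigma$. Their restrictions to $L$ therefore span a space of dimension at most one, that is, $f(L) \leq 1$. Since $e \geq 2$, we obtain again
\[ \dim L - f(L) \geq \delta+1 = 2d-n+e+1 \geq 2d-n+3. \]
In both cases $C$ is unstable by \eqref{hyp} and Lemma \ref{criterion}. \qed

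\section{Proof of Theorem \ref{smooth}}

Let $X$ be smooth and $n \geq 23$. The Fano variety $F$ of lines on $X$ is irreducible of dimension $2n-8$, see \cite{AK}. Let $F'$ be the Zariski closure of $F(k)$. We will show that $\dim F' \geq 2n-8$ by estimating the dimension of the projective set
\[ I = \{ (x, \ell) \in X \times F' : \ell \subset \PP(x^\perp) \} \]
in two ways.

Let $U$ be as in Proposition \ref{generalpoint}, and let $x \in U$ be a $k$-point. Then $q$ is non-degenerate, and $Y_x$ is smooth and irreducible of dimension $n-5$. It is too large to lie in a totally isotropic subspace, so the open set
\[ \mathcal{Y} = \{(y,y') \in Y_x \times Y_x : T(x,y,y') \neq 0\} \]
is non-empty. For $(y,y') \in \mathcal{Y}$, the last factor in \eqref{residual} defines a line $\rho(y,y') \subset X \cap \PP(x^\perp)$ which does not pass through $x$. Together with $x$, this line determines the line through $y$ and $y'$ in $\PP(W)$, on which $y$ and $y'$ are the only zeros of $q$. So the morphism $\rho : \mathcal{Y} \to F$ has finite fibres, and its image has dimension $2n-10$.

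Choose $K$ as in Lemma \ref{split}. By Proposition \ref{quadratic}(2), the conjugate pairs $(y, \bar y)$ are dense in $\mathcal{Y}$, and we saw in Section \ref{core} that $\rho(y,\bar y)$ is defined over $k$. Hence $\rho(\mathcal{Y}) \subseteq F'$, and the fibre of $I$ over $x$ has dimension at least $2n-10$. The $k$-points of $U$ are dense in $X$ by Lemma \ref{points}. By semicontinuity the same bound holds for every $x \in X$, and therefore
\begin{equation}\label{lower}
 \dim I \geq (n-2) + (2n-10) = 3n-12.
\end{equation}

Now fix $\ell \in F'$. The hyperplanes containing $\ell$ form a projective space of dimension $n-3$. By Bertini's theorem, a general one is not tangent to $X$ at any point outside $\ell$. Those that are tangent at a point of $\ell$ form a family of dimension at most one. So the tangent hyperplanes containing $\ell$ form a family of dimension at most $n-4$. The Gau{\ss} map of $X$ is finite, since it is given by quadratic forms without a common zero. Hence the fibre of $I$ over $\ell$ has dimension at most $n-4$, and
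\begin{equation}\label{upper}
 \dim I \leq \dim F' + n-4.
\end{equation}
By \eqref{lower} and \eqref{upper} we have $\dim F' \geq 2n-8$, so $F' = F$. \qed

\section{Proof of Corollaries \ref{through} and \ref{primes}}

Over a totally imaginary number field, every quadratic form in five variables is isotropic. A non-degenerate form in $n-2 \geq 23$ variables therefore has Witt index at least $10$. Corollary \ref{through} now follows from Proposition \ref{generalpoint}(2) and Proposition \ref{quadratic}(1) with $K=k$.

\bigskip

We turn to Corollary \ref{primes}. Every point $x \in X$ lies on a geometric line in $X$, since $Y_x \neq \emptyset$. So the lines contained in a coordinate hyperplane form a proper closed subset of $F$, and by Theorem \ref{smooth} there is a rational line outside this subset. We may span it by vectors $a, b \in \mathbb{Z}^n$ such that $a_i \neq 0$ and $m_i = b_i/a_i \in \mathbb{Z}$ for all $i$. The integers $m_i$ are not all equal.

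By the theorem of Green and Tao \cite{GT} on arithmetic progressions of primes, there are infinitely many pairs of positive integers $u, v$ such that $u + jv$ is prime for all integers $j$ with $|j| \leq \max_i |m_i|$. The primes $p_i = u + m_iv$ are not all equal, and they satisfy
\[ C(a_1p_1, \dots, a_np_n) = C(ua+vb) = 0. \]
Distinct pairs $u,v$ give distinct solutions. \qed

\end{document}
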